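\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\title[The non-cutoff Boltzmann equation near a Maxwellian]{A maximum principle proof of global existence for the non-cutoff Boltzmann equation near a Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Silvestre and Snelson: the non-cutoff Boltzmann equation on the torus has a global smooth solution whenever the initial data is close to a Maxwellian in a polynomially weighted $L^\infty$ norm. The decay and regularity estimates all come from evaluating the equation at the maximum of a weighted derivative. Large times are controlled by the monotonicity of the entropy. The proof uses neither the conditional regularity theory, nor convergence to equilibrium, nor Sobolev estimates for the collision operator.
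\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Boltzmann equation
\begin{equation}\label{e:boltzmann}
\partial_t F+v\cdot\nabla_xF=Q(F,F)
\end{equation}
for a density $F\ge0$ on $[0,\infty)\times\T^3\times\R^3$. The collision operator acts in the velocity variable by
\[
Q(g,u)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,\big[g(v_*')u(v')-g(v_*)u(v)\big]\dd\sigma\dd v_*,\qquad
v',\,v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$. We assume that
\[
C_b^{-1}\sin(\theta/2)^{-2-2s}\mathbf 1_{\theta<\pi/2}\le b(\theta)\le C_b\sin(\theta/2)^{-2-2s},
\qquad 0<s<1,\quad -3<\gamma\le 2-2s .
\]
Replacing $b$ by $(b(\theta)+b(\pi-\theta))\mathbf 1_{\theta\le\pi/2}$ does not change $Q(F,F)$. We may therefore suppose that $b\approx\theta^{-2-2s}$ for $\theta<\pi/2$ and $b=0$ for $\theta>\pi/2$.

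Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write $F=M+f$. Since $Q(M,M)=0$, equation \eqref{e:boltzmann} is equivalent to
\begin{equation}\label{e:perturbation}
\partial_tf+v\cdot\nabla_xf=Q(M+f,f)+Q(f,M).
\end{equation}
The initial perturbation $f_0$ is measurable and, as always for a density, $F_0=M+f_0\ge0$. We measure its size with the norms
\[
\|u\|_m=\sup_{x,v}\vv^m|u(x,v)|,\qquad \vv=\sqrt{1+|v|^2}.
\]
There are two statements, one for each sign of $\gamma$. In both, $q_0$ is an exponent that depends only on $\gamma$, $s$ and $C_b$.

\begin{thm}\label{t:hard}
Let $\gamma>0$. For every $q\ge q_0$ and $\eps_0>0$ there is $\eps_1>0$ such that, if $\|f_0\|_q\le\eps_1$, then \eqref{e:perturbation} has a global solution with initial data $f_0$ for which $M+f\ge0$ and
\begin{equation}\label{e:aim}
\sup_{t>0}\|f(t)\|_q<\eps_0 .
\end{equation}
The solution is $C^\infty$ for $t>0$. For every derivative $\partial^\alpha$ in $(t,x,v)$, every $m\ge0$ and every $\tau>0$,
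\begin{equation}\label{e:smooth}
\sup_{t\ge\tau}\|\partial^\alpha f(t)\|_m\le C(\alpha,m,\tau),
\end{equation}
where the constant depends only on $\alpha,m,\tau$ and $\gamma,s,C_b$.
\end{thm}

\begin{thm}\label{t:soft}
Let $\gamma\le0$. For every $q\ge q_0$ and $\eps_0>0$ there is $\eps_1>0$ with the following property. Suppose that $\|f_0\|_q\le\eps_1$ and that $\|f_0\|_m\le N_m<\infty$ for all $m$. Then \eqref{e:perturbation} has a global solution with initial data $f_0$ and $M+f\ge0$, which satisfies \eqref{e:aim}, \eqref{e:smooth} and
\[
\sup_{t>0}\|f(t)\|_m\le N_m'\qquad\text{for all }m .
\]
The constants $N_m'$ and $C(\alpha,m,\tau)$ depend also on the family $(N_m)$, but $\eps_1$ does not.
\end{thm}

If $\eps_1$ is allowed to depend on the decay of the data, the weight can be dropped from the smallness condition.

\begin{cor}\label{c:soft}
Let $\gamma\le0$. Given $q\ge0$, $\eps_0>0$ and numbers $N_m$, there is $\eps_1>0$ such that the conclusions of Theorem \ref{t:soft} hold whenever $\|f_0\|_0\le\eps_1$ and $\|f_0\|_m\le N_m$ for all $m$.
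\end{cor}

Global solutions near equilibrium were first constructed in Sobolev spaces with Gaussian weights \cite{GS,AMUXY}. For data that are only bounded, two methods have been used. Alonso, Morimoto, Sun and Yang \cite{AMSY} treat $0<\gamma<1$ by a De Giorgi iteration based on averaging lemmas, together with the spectral gap of the linearized operator. Cao \cite{Cao} extended this method to $\gamma\le0$ with $\gamma+2s>-1$.

The second method is that of Silvestre and Snelson \cite{SS}. They proved the theorems above for $\gamma+2s\in[0,2]$, with $\eps_1$ depending on $(N_m)$ in Theorem \ref{t:soft}. Their proof combines the conditional regularity theory of Imbert and Silvestre \cite{IS}, the decay estimates and Gaussian lower bounds of \cite{IMS,IMS2}, the convergence theorem of Desvillettes and Villani \cite{DV}, and a short-time existence result. The last of these rests on a splitting scheme, on the space homogeneous theory of \cite{He}, and on the anisotropic Sobolev estimates of \cite{GS2}. Henderson, Snelson and Tarfulea \cite{HST} carried out the same plan for all $\gamma<0$. A recent short-time result for hard potentials, based on hypoelliptic Sobolev estimates, is given in \cite{LLX}.

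The statements are thus essentially known, and the contribution of this paper is the proof. It uses none of the results just listed, and it has three ingredients.
\begin{enumerate}
\item \textbf{Upper bounds.} At a maximum point of $\vv^m|f|$, collisions decrease $|f|$ unless the velocity is bounded.
\item \textbf{Bernstein estimates.} The same computation, applied to the derivatives of $F$, gives both short-time existence and $C^\infty$ regularization.
\item \textbf{Entropy.} The relative entropy is small initially, and so it is small at all times.
\end{enumerate}
The only facts about $Q$ that we quote are classical identities: Carleman's change of variables, the cancellation lemma, and the weak form of $Q$ with the resulting $H$-theorem for cutoff kernels.

\subsection{Strategy for the proof}

Let $U$ be the array of all derivatives of $F$ of order $k$. At a maximum point of $\vv^m|U|$, the term $Q(F,U)$ produces a nonlocal dissipation $\Gamma(U)$. The only other terms of order higher than $k$ have the form $Q(\partial F,\partial^{k-1}F)$. Since $F\ge0$, we have $|\partial F|\lesssim\sqrt F$, and this lets $\Gamma(U)$ absorb them. The estimate also holds for suitable cutoff kernels, for which Picard iteration applies. This gives short-time existence for smooth data.

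To gain regularity, we differentiate along $t^{1/2s}\nabla_v$ and $t^{1/2s}(\nabla_v+\kappa^{-1}t\nabla_x)$. Their commutators with the transport operator damp $U$ at the rate $\kappa/t$, where $\kappa$ is as large as we like. The price is a term that contains a velocity derivative, and $\Gamma(U)$ absorbs that term too.

For large times, \eqref{e:aim} asks only for stability, so convergence to $M$ is not needed. The entropy keeps $f$ small in $L^2$. The gradient bound turns this into smallness in $L^\infty$, and the upper bounds restore the weight.

\subsection{Related ideas and limits of the method}

Each tool has a history. Polynomial barriers for $Q$, with collisions split according to which particle is fast, come from \cite{Silvestre,IMS}. They were adapted to perturbations in \cite{SS}; see also \cite{GHS}. Pointwise first-derivative estimates for $s<1/2$ appear in \cite{HW}. Bernstein's method for integro-differential operators is developed in \cite{CDV}, and Lemma \ref{l:elliptic} is a variant of the nonlinear maximum principle of Constantin and Vicol \cite{CV}. The bound $|\partial F|\lesssim\sqrt F$ is Glaeser's inequality \cite{Glaeser}, used here as in Oleinik's theory of degenerate equations \cite{OR}. Time-weighted combinations of $\nabla_x$ and $\nabla_v$ go back to H\'erau \cite{Herau}. Baudoin \cite{Baudoin} uses such combinations pointwise, and similar vector fields enter the energy estimates of \cite{CLX}. Guo \cite{Guo} used the entropy inequality to obtain $L^\infty$ stability in the cutoff case. We are not aware of an earlier derivation of the smoothing effect for \eqref{e:boltzmann} from the maximum principle alone.

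Our regularity estimate needs $f$ to be small, so it does not replace \cite{IS} far from equilibrium. As in the theorems of \cite{SS}, no claim is made about uniqueness or about a rate of convergence to equilibrium.

\subsection{Notation}

We write $\cT=\partial_t+v\cdot\nabla_x$, $\nabla=(\nabla_v,\nabla_x)$, and
\[
\omega_m=\vv^{-m},\qquad m^+=\frac{m+2}{1-s}+\frac5s .
\]
Given vector fields $Y=(Y_1,\dots,Y_6)$, we denote by $Y^kF$ the array of all $Y_{i_1}\cdots Y_{i_k}F$, with the Euclidean norm. The space $\cS$ consists of the smooth functions on $\T^3\times\R^3$ with $\|\nabla^ku\|_m<\infty$ for all $k,m$. A \emph{smooth solution} on $[0,T]$ is a nonnegative solution in $C^\infty([0,T];\cS)$.

We call $F=M+f\in\cS$ \emph{admissible} if $F\ge0$ and $\|f\|_8\le1/100$. In that case $F\le1/4$ everywhere, and $F\ge1/100$ for $|v|\le1$. The constants $C$ and $c$ depend on $\gamma,s,C_b$. Any further dependence is shown by a subscript or stated.

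\section{Preliminaries}

\subsection{The initial data}

As in \cite{SS}, the initial data is attained weakly: for all $\varphi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$,
\begin{equation}\label{e:weak}
\iint F_0\,\varphi(0)\dd v\dd x+\iiint\big(F\,\cT\varphi+\varphi\,Q(F,F)\big)\dd v\dd x\dd t=0 .
\end{equation}
Recall the weak form of the collision operator \cite[Chapter 1]{Villani},
\[
\int\varphi\,Q(F,F)\dd v=\iint F(v)F(v_*)\int B\,[\varphi(v')-\varphi(v)]\dd\sigma\dd v_*\dd v .
\]
Expanding $\varphi$ to second order and averaging over rotations about $v-v_*$, we bound the inner integral by $C_\varphi(|v-v_*|^{\gamma+1}+|v-v_*|^{\gamma+2})$. Hence
\begin{equation}\label{e:weakbound}
\Big|\int\varphi\,Q(F,F)\dd v\Big|\le C_\varphi\|F\|_8^2 ,
\end{equation}
and \eqref{e:weak} makes sense when the last term is integrated first in $v$.

\subsection{Carleman decomposition}

We treat $B$ together with a family of cutoff kernels. For $1\le n\le\infty$, let
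\[
B_n=\Phi(|v-v_*|)\min\big(b(\theta),n/\theta\big),\qquad \Phi(r)=\min(r^\gamma,n),\qquad \nu=\Phi(\vv),
\]
so that $B_\infty=B$. In Sections \ref{s:est}--\ref{s:short} and in the rest of this subsection, $Q$ denotes the operator with kernel $B_n$. Constants do not depend on $n$ unless we say so. Note that $\Phi(\lambda r)/\Phi(r)$ lies between $1$ and $\lambda^\gamma$, and that $\vv^{-3}\le\nu\le\vv^2$.

Put $h=v'-v$ and $w=v_*'-v$. Then $h\perp w$, $v_*=v+h+w$ and $\tan(\theta/2)=|h|/|w|$. Carleman's change of variables (see the appendix of \cite{Silvestre}) turns $B_n\dd\sigma\dd v_*$ into the measure
\[
\mathrm d\mu=\frac{4B_n}{|h+w|}\,\delta(h\cdot w)\dd h\dd w .
\]
Here one may integrate first over $h\in w^\perp$ with the factor $1/|w|$, or first over $w\in h^\perp$ with the factor $1/|h|$. The measure $\mu$ is even in $h$ and is supported in $|h|\le|w|$. In polar coordinates $h=\rho\xi$, with $\xi$ on the unit circle of $w^\perp$,
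\begin{equation}\label{e:polar}
\mathrm d\mu\approx a(w,\rho)\dd\rho\dd\xi\dd w,\qquad
a(w,\rho)=\frac{\Phi(|w|)}{|w|}\min\Big(\frac{|w|^{1+2s}}{\rho^{1+2s}},\,n\Big)\mathbf 1_{\rho\le|w|}.
\end{equation}
The cutoff was chosen so that $a$ is \emph{nonincreasing in $\rho$}.

The cancellation lemma \cite[Lemma 1]{ADVW} states that $\iint B_n[g(v_*')-g(v_*)]\dd\sigma\dd v_*=(S*g)(v)$, where
\[
S(z)=2\pi\int_0^{\pi/2}\min(b,n/\theta)\Big[\frac{\Phi(|z|/\cos(\theta/2))}{\cos^3(\theta/2)}-\Phi(|z|)\Big]\sin\theta\dd\theta .
\]
The bracket is $O(\theta^2\Phi(|z|))$, so $|S(z)|\le C\Phi(|z|)$. We obtain
\begin{equation}\label{e:carleman}
Q(g,u)(v)=\int g(v+w)\,[u(v+h)-u(v)]\dd\mu+(S*g)(v)\,u(v).
\end{equation}
For $n=\infty$ the integral is a principal value at $h=0$. Equivalently, the integrand is replaced by its even part in $h$.

\subsection{Estimates for the collision operator}\label{s:est}

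For $-3<\beta\le2$ we have $\int\omega_6(v+w)|w|^\beta\dd w\le C_\beta\vv^\beta$, as one sees by splitting the integral at $|w|=\vv/2$. Since $\Phi(|w|)\le\nu\,(1+|w|^\gamma\vv^{-\gamma})$, it follows that
\begin{equation}\label{e:conv}
\int\omega_6(v+w)\Phi(|w|)\dd w\le C\nu,\qquad |S*g|\le C\|g\|_8\,\nu .
\end{equation}
By \eqref{e:polar}, for every $r>0$,
\begin{equation}\label{e:moment}
\int\min(\rho,r)^2a\dd\rho\le C\Phi(|w|)|w|^{2s}r^{2-2s},\qquad
\int\omega_8(v+w)\min(|h|,r)^2\dd\mu\le Cr^{2-2s}\vv^2 .
\end{equation}

For $m\ge8$, we single out the collisions in which $v'$ is much slower than $v$:
\[
E_m=\{(w,h):\br{v+h}^2\le\vv^2/m\},\qquad R_m(g,u)=\int_{E_m}|g(v+w)|\,|u(v+h)|\dd\mu .
\]
On $E_m$ we have $\vv\ge\sqrt8$ and $|h|\ge\vv/2>1$.

\begin{lemma}\label{l:far}
For $m\ge8$, with $C$ independent of $m$,
\[
R_m(g,u)\le C\|u\|_8\min\big(\|g\|_m,\ \vv^{-2}\|g\|_{m+2}\big)\,\nu\,\omega_m .
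\]
\end{lemma}

\begin{proof}
Conservation of energy gives $\br{v+w}^2+\br{v+h}^2\ge\vv^2$. On $E_m$ we therefore have $\br{v+w}^2\ge(1-1/m)\vv^2$, and so
\[
|g(v+w)|\le2\|g\|_m\vv^{8-m}\br{v+w}^{-8}.
\]
Moreover $\vv/2\le|h|\le|w|\le3\br{v+w}$ there, and in particular $\Phi(|w|)\le C\nu|w|^2\vv^{-2}$. We integrate first over $w\in h^\perp$. The density of $\mu$ is at most
\[
C\Phi(|w|)|w|^{1+2s}|h|^{-3-2s}\le C\nu\br{v+w}^5\vv^{-7}.
\]
The integral of $\br p^{-3}$ over the part of any plane where $\br p\ge\vv/2$ is at most $C/\vv$. Thus $R_m\le C\|g\|_m\,\nu\,\omega_m\int|u|\dd v$, which is the first bound. The second follows by applying the first to $\br\cdot^2g$.
\end{proof}

We fix a constant $C_0$, independent of $m$, such that
\begin{equation}\label{e:C0}
R_m(g,u)\le C_0\|g\|_m\,\nu\,\omega_m\qquad\text{whenever }\|u\|_8\le\|M\|_8+1 .
\end{equation}

\begin{lemma}\label{l:upper}
Let $m\ge8$, $0<\ell\le1$ and $r=\ell\vv^{-(m+2)/(2-2s)}$. Let $Q^r(g,u)$ be the part of the integral in \eqref{e:carleman} where $|h|\le r$. Then
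\begin{align*}
|Q^r(g,u)|&\le C\ell^{-2s}\|g\|_8\,\|\ell^2\nabla_v^2u\|_0\,\omega_m,\\
|Q(g,u)-Q^r(g,u)|&\le C_m\ell^{-2s}\|g\|_8\,\|u\|_{m^+}\,\omega_m+R_m(g,u).
\end{align*}
\end{lemma}

\begin{proof}
The even part of $u(v+h)-u(v)$ is bounded by $\|\nabla_v^2u\|_0|h|^2$, and $r^{2-2s}\vv^2=\ell^{2-2s}\omega_m$. The first bound thus follows from \eqref{e:moment}. Outside $E_m$ we have $|u(v+h)|\le C_m\|u\|_{m^+}\omega_{m^+}$. By \eqref{e:conv} and \eqref{e:moment}, the remaining terms are at most
\[
C_m\|g\|_8\|u\|_{m^+}\,r^{-2s}\vv^2\omega_{m^+}+R_m(g,u).
\]
Finally, $r^{-2s}\vv^2\omega_{m^+}\le\ell^{-2s}\omega_m$.
\end{proof}

Since $Q$ commutes with translations, these lemmas show that it obeys the Leibniz rule and maps $\cS\times\cS$ continuously into $\cS$, uniformly in $n$. For fixed $g,u\in\cS$, dominated convergence shows that $Q(g,u)$ converges pointwise to its non-cutoff value as $n\to\infty$.

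\subsection{Relative entropy}

Let $H(F)=\iint\phi\dd v\dd x$, where $\phi=F\log(F/M)-F+M$. For admissible $F$ we claim that $f^2\le\phi\le C\vv^2|f|$, so that
\begin{equation}\label{e:entropy}
\|f\|_{L^2}^2\le H(F)\le C\|f\|_8 .
\end{equation}
Indeed, the inequality $\log y\le y-1$ with $y=\sqrt{M/F}$ gives $\phi\ge(\sqrt F-\sqrt M)^2$. This is at least $f^2$ because $F,M\le1/4$. Where $F\le M$ we have $\phi\le|f|$. Where $F\ge M$ we have $\phi\le f\log(F/M)\le f\log(1/M)$.

\section{Short-time existence}\label{s:short}

In this section we construct solutions for smooth data. The exponent $m_0\ge8$ is fixed in Lemma \ref{l:contact}.

\begin{prop}\label{p:short}
Let $0\le F_0\in\cS$ with $\|f_0\|_{m_0}\le1/400$. Then the non-cutoff equation \eqref{e:boltzmann} has a smooth solution on some interval $[0,T]$ with initial data $F_0$, and $H(F(t))\le H(F_0)$ on this interval. The time $T>0$ depends only on an upper bound for $\sum_{j\le2}\|\nabla^jF_0\|_{m_0^{++}}$.
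\end{prop}

\subsection{The approximate problem}

\begin{lemma}\label{l:cutoff}
Let $n<\infty$ and $0\le F_0\in\cS$. The equation with kernel $B_n$ and initial data $F_0+M/n$ has a smooth solution, which can be continued as long as $\|F(t)\|_8$ stays bounded. Along this solution $H$ is nonincreasing.
\end{lemma}

\begin{proof}
Constants in this proof depend on $n$. Write $Q(g,u)=Q^+(g,u)-L(g)u$, where $Q^+(g,u)=\int g(v+w)u(v+h)\dd\mu$ and $|L(g)|\le C\|g\|_8$. We have $\int a\dd\rho\le n^2$ and $\nu\le n$. Splitting $Q^+$ into $E_m$ and its complement and using Lemma \ref{l:far}, we get
\[
\|Q^+(g,u)\|_m+\|L(g)u\|_m\le C_m\big(\|g\|_8\|u\|_m+\|g\|_m\|u\|_8\big),\qquad m\ge8 .
\]
Picard iteration along characteristics therefore gives a unique local solution in each of the norms $\sum_{j\le k}\|\nabla^jF\|_m$. The same bound and the Leibniz rule give a linear Gr\"onwall inequality for $\|\nabla^kF\|_m$, whose coefficients involve only $\|F\|_8$ and norms with fewer derivatives. So all these norms stay finite as long as $\|F\|_8$ does. Smoothness in $t$ follows from the equation.

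Let $F_\pm$ be the positive and negative parts of $F$. Then $\cT F+L(F)F\ge-Q^+(F_+,F_-)-Q^+(F_-,F_+)$. This gives $\|F_-(t)\|_8\le C\int_0^t\|F_-\|_8$, so $F\ge0$. Now $\cT F\ge-CF$, and hence $F\ge e^{-Ct}M/n$. In particular $|\log F|\le C\vv^2$ on compact time intervals. This justifies Boltzmann's computation $\frac{\mathrm d}{\mathrm dt}H(F)=\iint Q(F,F)\log F\dd v\dd x\le0$.
\end{proof}

\subsection{Uniform upper bounds}

Let $U$ be a vector-valued function that depends smoothly on $t$, with components in $\cS$. The function $X(t)=\|U(t)\|_m$ is locally Lipschitz. If $X(t)>0$, then $\vv^m|U|$ attains its maximum at some point $(x,v)$, where $|U|=X\omega_m$ and $\nabla_x|U|=0$. Let $e=U/|U|$ at that point. For almost every such $t$,
\begin{equation}\label{e:envelope}
X'(t)\,\omega_m=e\cdot\cT U\qquad\text{at }(t,x,v).
\end{equation}
All our estimates come from bounding this right-hand side. For admissible $F$, define the dissipation
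\[
\Gamma(U)=\int_{|h|\le1}F(v+w)\,|U(v+h)-U(v)|^2\dd\mu .
\]

\begin{lemma}\label{l:contact}
There are $m_0\ge8$ and $n_0\ge1$ such that the following holds for $m\ge m_0$ and $n\ge n_0$. If $F$ is admissible and $U\not\equiv0$ has components in $\cS$, then at a maximum point of $\vv^m|U|$,
\[
e\cdot Q(F,U)\le\big(C_m\vv^{-2}-2C_0-1\big)\nu|U|-\frac{\Gamma(U)}{2|U|}+R_m(F,U).
\]
\end{lemma}

\begin{proof}
Write $U=U(v)$ and $U'=U(v+h)$. On $E_m$ we use $e\cdot(U'-U)\le|U'|$. Elsewhere we use maximality:
\[
e\cdot(U'-U)=\frac{|U'|^2-|U|^2-|U'-U|^2}{2|U|}\le\frac{|U|}2\psi(h)-\frac{|U'-U|^2}{2|U|},
\qquad\psi(h)=\frac{\vv^{2m}}{\br{v+h}^{2m}}-1 .
\]
With \eqref{e:carleman} and \eqref{e:conv}, this gives
\begin{equation}\label{e:contact1}
e\cdot Q(F,U)\le\Big(\frac J2+C\nu\Big)|U|-\frac{\Gamma(U)}{2|U|}+R_m(F,U),\qquad J=\int_{E_m^c}F(v+w)\psi(h)\dd\mu ,
\end{equation}
where $C$ does not depend on $m$.

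To estimate $J$, fix $w$ and put $p=v+w$. Since $h\perp w$, we have $\br{v+h}^2=\vv^2+|h|^2+2p\cdot h$. We will use that $\int\rho^2a\dd\rho\le C\Phi(|w|)|w|^2$, which is \eqref{e:moment} with $r=|w|$.

Suppose first that $|p|\le\vv/2$. Then $\vv^2+|h|^2+2\tau p\cdot h\ge\frac34\vv^2$ for $|\tau|\le1$. So no $h$ lies in $E_m$, and Taylor's formula in $\tau$ gives
\[
\frac{\psi(h)+\psi(-h)}2\le-\psi_0(h)+C_m\frac{|p|^2|h|^2}{\vv^4},\qquad
\psi_0(h)=1-\Big(1+\frac{|h|^2}{\vv^2}\Big)^{-m}\ge0 .
\]
As $|w|\le2\vv$, the integral in $h$ of the last term is at most $C_m\Phi(|w|)|p|^2\vv^{-2}$.

Suppose next that $|p|>\vv/2$. For $|h|<\vv/2$, the even part of $\psi$ is at most $C_m|h|^2\vv^{-2}$. For the other $h$ outside $E_m$, we have $\psi\le m^m\le C_m|h|^2\vv^{-2}$. As $|w|\le3|p|$, the integral in $h$ is again at most $C_m\Phi(|w|)|p|^2\vv^{-2}$.

We now integrate against $F(p)$ and use \eqref{e:conv}. Keeping the negative term only for $|p|\le1/2$, where $F\ge1/100$, we find
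\[
J\le C_m\vv^{-2}\nu-\frac1{100}\int_{|p|\le1/2}\psi_0(h)\dd\mu .
\]
If $|v|\ge1$ and $|p|\le1/2$, then $\vv/3\le|w|\le2\vv$. Hence $\Phi(|w|)\ge c\nu$, and $\psi_0\ge1-(1+\frac1{9m})^{-m}\ge\frac1{10}$ for $|h|\ge|w|/\sqrt m$. By \eqref{e:polar},
\[
J\le(C_m\vv^{-2}-c\lambda)\nu,\qquad\lambda=\int_{1/\sqrt m}^1\min(z^{-1-2s},n)\dd z ,
\]
with $c$ independent of $m$. Since $\lambda\le C_m$, this also holds for $|v|<1$ after enlarging $C_m$. Finally, $\lambda$ is nondecreasing in $m$ and $n$, and it tends to infinity when both do. We choose $m_0$ and $n_0$ so that $c\lambda/2\ge C+2C_0+1$, with $C$ as in \eqref{e:contact1}.
\end{proof}

From now on, $n_0\le n\le\infty$.

\begin{prop}\label{p:decay}
Let $F=M+f$ be a smooth solution that is admissible on $[0,T]$, and let $m\ge m_0$. Then, for $t\in[0,T]$,
\begin{align}
\|f(t)\|_m&\le e^{C_mt}\|f(0)\|_m,\label{e:growth}\\
\|f(t)\|_m&\le\max\Big(\|f(0)\|_m,\ C_m\sup_{\tau\le t}\|f(\tau)\|_0\Big),\label{e:weights}\\
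\|f(t)\|_m&\le C_m(1+t^{-m/\gamma})\qquad\text{if $\gamma>0$ and $n=\infty$}.\label{e:generation}
\end{align}
\end{prop}

\begin{proof}
Let $X=\|f\|_m$, and consider a maximum point of $\vv^m|f|$. Lemma \ref{l:upper}, applied with $\ell=1$ and exponent $m+5$, and the inclusion $E_{m+5}\subset E_m$ give
\[
|Q(f,M)|\le C_mX\omega_{m+5}+R_m(f,M)\le\big(C_m\vv^{-2}+C_0\big)\nu|f| .
\]
By Lemma \ref{l:far} and \eqref{e:C0},
\[
R_m(F,f)\le R_m(M,f)+R_m(f,f)\le\big(C_m\vv^{-2}+C_0\big)\nu|f| .
\]
We insert these bounds and Lemma \ref{l:contact}, with $U=f$, into \eqref{e:perturbation} and \eqref{e:envelope}. The result is
\[
X'\le\big(C_m\vv^{-2}-1\big)\nu X .
\]
Since $\nu\le\vv^2$, this proves \eqref{e:growth}.

Let $A=(2C_m)^{m/2}$, and note that $X\le\vv^m\|f\|_0$ at the maximum point. Whenever $X\ge A\|f\|_0$, we have $\vv^2\ge2C_m$ and hence $X'\le-\nu X/2$. This proves \eqref{e:weights}.

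If $\gamma>0$ and $n=\infty$, then $\nu=\vv^\gamma\ge X^{\gamma/m}$, because $\|f\|_0\le1$. So $X'\le-X^{1+\gamma/m}/2$ whenever $X\ge A$, which proves \eqref{e:generation}.
\end{proof}

\subsection{Propagation of regularity}

The next lemma is the Bernstein estimate. We use it here with $\ell=1$, and in Section \ref{s:gain} with $\ell=t^{1/2s}$.

\begin{lemma}\label{l:bernstein}
Let $k\ge1$, $m\ge m_0$, $0<\ell\le1$ and $\Lambda\ge1$. Let $Y_1,\dots,Y_6$ be constant vector fields on $\T^3\times\R^3$ whose $v$-components have length at most $1$, with $Y_i=\ell\partial_{v_i}$ for $i\le3$. Suppose that $F$ is admissible and that
\[
\|Y^2F\|_8\le\Lambda,\qquad\|Y^jF\|_{m^+}\le\Lambda\quad\text{for }0\le j<k .
\]
Put $U=Y^kF$ and $X=\|U\|_m$, and suppose $X>0$. Then, at a maximum point of $\vv^m|U|$,
\[
U\cdot Y^kQ(F,F)\le-\tfrac14\Gamma(U)+C\ell^{-2s}(X+1)X\omega_m^2 ,
\]
where $C$ depends on $k,m,\Lambda$, but not on $\ell$ or $Y$.
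\end{lemma}

\begin{proof}
By the Leibniz rule, $Y^kQ(F,F)$ is the sum of $Q(F,U)$, $Q(U,F)$, and terms $Q(g,u)$ in which $g$ is a component of $Y^jF$ and $u$ is a component of $Y^{k-j}F$, with $1\le j\le k-1$.

\smallskip
\noindent\textbf{The two extreme terms.} Lemma \ref{l:far} gives $R_m(F,U)\le C\|F\|_{m+2}X\omega_m\le CX\omega_m$. Lemma \ref{l:upper} and \eqref{e:C0}, applied to the scalar function $e\cdot U$, give
\[
e\cdot Q(U,F)\le C\ell^{-2s}X\omega_m+C_0\nu|U| .
\]
The last term is absorbed by the negative term in Lemma \ref{l:contact}. Therefore
\[
U\cdot\big(Q(F,U)+Q(U,F)\big)\le-\tfrac12\Gamma(U)+C\ell^{-2s}X^2\omega_m^2 .
\]

\noindent\textbf{The terms with $2\le j\le k-1$.} Here $\ell^2\nabla_v^2u$ consists of components of $Y^{k-j+2}F$, and $k-j+2\le k$. Lemmas \ref{l:far} and \ref{l:upper} give $|Q(g,u)|\le C\ell^{-2s}(X+1)\omega_m$.

\smallskip
\noindent\textbf{The terms with $j=1\le k-1$.} The same two lemmas give $|Q(g,u)-Q^r(g,u)|\le C\ell^{-2s}\omega_m$. It remains to estimate $Q^r(g,u)$, where $g=Y_iF$. We claim that, at every point,
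\begin{equation}\label{e:glaeser}
|Y_iF|\le C\sqrt{F\omega_8}.
\end{equation}
Indeed, $G=C\omega_8$ bounds both $F$ and $|Y_i^2F|$ along the segment $(x,v)+\tau Y_i$, $|\tau|\le1$. Since $F\ge0$, Taylor's formula gives $\tau|Y_iF|\le F+\tau^2G/2$ for $0<\tau\le1$. Take $\tau=\sqrt{F/G}$, or let $\tau\to0$ if $F=0$.

Let $Z(h)=\nabla_vu(v+h)-\nabla_vu(v)$. As $\mu$ is even in $h$, we may subtract the linear part of $u$ and write
\[
Q^r(g,u)=\int_0^1\int_{|h|\le r}g(v+w)\,h\cdot Z(\tau h)\dd\mu\dd\tau .
\]
Because $a$ is nonincreasing in $\rho$ and $r\le1$,
\[
\int_0^r|Z(\tau\rho\xi)|^2a(w,\rho)\dd\rho\le\frac1\tau\int_0^1|Z(\rho\xi)|^2a(w,\rho)\dd\rho .
\]
The Cauchy--Schwarz inequality, \eqref{e:glaeser} and \eqref{e:moment} now give
\[
|Q^r(g,u)|\le C\big(r^{2-2s}\vv^2\big)^{1/2}\,\Gamma(\nabla_vu)^{1/2}\int_0^1\frac{\mathrm d\tau}{\sqrt\tau}\le C\ell^{-s}\,\Gamma(U)^{1/2}.
\]
In the last step we used that $r^{2-2s}\vv^2\le\ell^{2-2s}$ and that $\ell\nabla_vu$ consists of components of $U$. After multiplication by $|U|$, these terms add up to at most $\frac14\Gamma(U)+C\ell^{-2s}X^2\omega_m^2$.
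\end{proof}

\subsection{Convergence of approximate solutions}

\begin{proof}[Proof of Proposition \ref{p:short}]
Let $F^n$ be the solution from Lemma \ref{l:cutoff}, with $n$ large enough that $\|F^n(0)-M\|_{m_0}\le1/200$. By \eqref{e:growth} and continuity, $F^n$ exists and is admissible on an interval $[0,T_0]$ that does not depend on $n$. On this interval, every norm $\|F^n\|_m$ is bounded uniformly in $n$.

Let $X_{k,m}=\|\nabla^kF^n\|_m$ and $\Lambda=\|\nabla^2F_0\|_{m_0}+2$, so that $X_{2,m_0}(0)\le\Lambda-1$ for large $n$. Since $[\cT,\nabla_v]=-\nabla_x$, we have $|[\cT,\nabla^k]F^n|\le k|\nabla^kF^n|$. As long as $X_{2,m_0}\le\Lambda$, identity \eqref{e:envelope} and Lemma \ref{l:bernstein}, with $Y=\nabla$ and $\ell=1$, give
\[
X_{k,m}'\le C(X_{k,m}+1),\qquad k\ge1,\ m\ge m_0 .
\]
Here $C$ depends on $k$, $m$, $\Lambda$ and on bounds for $X_{j,m^+}$ with $j<k$. By induction on $k$, all the $X_{k,m}$ are bounded uniformly in $n$ during this time. In particular $X_{2,m_0}'\le C$, where $C$ depends only on the quantity in the statement. Hence $X_{2,m_0}\le\Lambda$ up to the time $T=\min(T_0,1/C)$.

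The sequence $F^n$ is thus bounded in $C([0,T];\cS)$, and by the equation so are its time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty([0,T];\cS)$. The observations after Lemma \ref{l:upper} show that the limit solves the non-cutoff equation. The inequality $H(F^n(t))\le H(F_0+M/n)$ passes to the limit by dominated convergence.
\end{proof}

\section{Gain of regularity}\label{s:gain}

In the rest of the paper $n=\infty$. We set $q_0=m_0^{+++}$ and, for $0\le t\le1$,
\[
\cD=\big(t^{1/2s}\nabla_v,\ t^{1+1/2s}\nabla_x\big).
\]

\begin{prop}\label{p:gain}
There is $\eta\in(0,1/400]$ with the following property. Let $F=M+f$ be a smooth solution on $[0,T]$, $T\le1$, with $\|f(t)\|_{q_0}\le\eta$ for all $t$. Then, for all $k$ and $m$,
\[
\sup_{t\le T}\|\cD^kF(t)\|_m\le C ,
\]
where $C$ depends only on $k$, $m$ and a bound for $\sup_{t\le T}\|f(t)\|_p$, for some exponent $p=p(k,m)$. If $k\le3$ and $m\le m_0$, one can take $p=q_0$.
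\end{prop}

The ellipticity of $Q$ enters through a pointwise interpolation inequality.

\begin{lemma}\label{l:elliptic}
Let $F$ be admissible, $u\in\cS$, $m\ge0$, $0<\ell\le1$ and $\eps>0$. At every point,
\[
|\ell\nabla_vu|^2\le\eps\,\ell^{2s}\,\Gamma(\ell\nabla_vu)+C_{\eps,m}\|u\|_{m^+}^2\,\omega_m^2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\nabla_vu(v)$, $Z(h)=\nabla_vu(v+h)-\zeta$ and $K=\sup_{|h|\le1}|u(v+h)|$. For a unit vector $\xi$ and $0<r\le1/2$,
\[
r\,\xi\cdot\zeta=u(v+r\xi)-u(v)-\int_0^r\xi\cdot Z(\rho\xi)\dd\rho .
\]
By the Cauchy--Schwarz inequality,
\[
(\xi\cdot\zeta)^2\le8r^{-2}K^2+2r^{2s}\int_0^r|Z(\rho\xi)|^2\rho^{-1-2s}\dd\rho .
\]
We integrate this over the unit circle of $w^\perp$, and then over the set $G=\{w:|v+w|\le1,\ |w|\ge1/2\}$.

On $G$ we have $|w|\le2\vv$, $F(v+w)\ge1/100$, and $a(w,\rho)\ge c\vv^{-3}\rho^{-1-2s}$ for $\rho\le r$. So the right-hand side becomes at most $Cr^{-2}K^2+C\vv^3r^{2s}\Gamma(\nabla_vu)$. The left-hand side becomes $\pi\int_G|w\times\zeta|^2|w|^{-2}\dd w$. This is at least $c\vv^{-2}|\zeta|^2$, because $G$ fills at least $7/8$ of a unit ball, so a fixed portion of it lies at distance at least $1/2$ from the line $\R\zeta$. Hence
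\[
|\zeta|^2\le C\vv^5\big(r^{2s}\,\Gamma(\nabla_vu)+r^{-2}K^2\big).
\]
Take $r=c_\eps\ell\vv^{-5/2s}$ with $c_\eps$ small, and use $K\le C_m\|u\|_{m^+}\omega_{m^+}$ with $m^+\ge m+5/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gain}]
We first prove the following implication, for $k\ge1$, $m\ge m_0$ and any interval $[0,T']\subset[0,T]$:
\begin{equation}\label{e:step}
\|\cD^2F\|_8\le\Lambda\ \text{ and }\ \max_{j<k}\|\cD^jF\|_{m^+}\le\Lambda\ \text{ on }[0,T']
\quad\Longrightarrow\quad\|\cD^kF\|_m\le C_{k,m,\Lambda}\ \text{ on }[0,T'].
\end{equation}
Let $\ell=t^{1/2s}$. For a constant $\kappa\ge1$ to be chosen, let
\[
Y=(V,W),\qquad V=\ell\nabla_v,\qquad W=\ell\big(\nabla_v+\kappa^{-1}t\nabla_x\big).
\]
We have $|Y^jF|\le C_j|\cD^jF|$ \emph{uniformly in $\kappa$}, and $|\cD^kF|\le C_k\kappa^k|Y^kF|$. Since $\ell t\nabla_x=\kappa(W-V)$,
\[
t[\cT,V]=\tfrac1{2s}V-\kappa(W-V),\qquad t[\cT,W]=t[\cT,V]+\big(1+\tfrac1{2s}\big)(W-V).
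\]
Put $u=Y^{k-1}F$ and $U=Y^kF$, so that $|U|^2=|Vu|^2+|Wu|^2$. All these vector fields commute with one another, and therefore
\begin{align*}
t\,U\cdot[\cT,Y^k]F&=kt\big(Vu\cdot[\cT,V]u+Wu\cdot[\cT,W]u\big)\\
&\le-k\kappa\big(|Wu|^2-|Vu|^2\big)+Ck|U|^2=k(C-\kappa)|U|^2+2k\kappa|Vu|^2 .
\end{align*}
Lemma \ref{l:elliptic}, applied to each component of $u$ with $\eps=1/(8k\kappa)$, gives
\[
2k\kappa|Vu|^2\le\tfrac t4\Gamma(U)+C_\kappa\omega_m^2 ,
\]
where $C_\kappa$ also depends on $k,m,\Lambda$.

Let $X=\|U\|_m$, and evaluate $\cT U=[\cT,Y^k]F+Y^kQ(F,F)$ at a maximum point of $\vv^m|U|$. We use \eqref{e:envelope} and Lemma \ref{l:bernstein}, with $\ell^{2s}=t$. The two terms containing $\Gamma(U)$ cancel, and we are left with
\[
tXX'\le(C-k\kappa)X^2+CX+C_\kappa .
\]
Here $C$ depends on $k,m,\Lambda$, but not on $\kappa$. For $\kappa$ large, the right-hand side is at most $C'-X^2$. Since $X$ is continuous and $X(0)=0$, we conclude that $X^2\le C'$. This proves \eqref{e:step}.

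Next we show that $\|\cD^2f\|_8\le1$ on $[0,T]$. This norm is continuous in $t$ and vanishes at $t=0$. Suppose that it is at most $1$ on $[0,T']$. Since $\|F\|_{q_0}\le C$, we can apply \eqref{e:step} successively with $(k,m)=(1,m_0^{++})$, $(2,m_0^+)$ and $(3,m_0)$. This gives $\|\cD^3f\|_8\le C$ on $[0,T']$, with $C$ independent of $\eta$. Taylor's formula along the fields $\cD$ gives, for $0<\delta\le1$,
\[
\|\cD^2f\|_8\le C\big(\delta\|\cD^3f\|_8+\delta^{-2}\|f\|_8\big).
\]
With $\delta=\eta^{1/3}$, the right-hand side is at most $C\eta^{1/3}$. We fix $\eta$ so that this is at most $1/2$. By continuity, $\|\cD^2f\|_8\le1$ on all of $[0,T]$.

The proposition now follows from \eqref{e:step} by induction on $k$.
\end{proof}

\section{Existence of global solutions}

\begin{proof}[Proof of Theorems \ref{t:hard} and \ref{t:soft}]
We may assume that $\eps_0\le\eta$.

\smallskip
\noindent\textbf{Stability.} Let $F$ be a smooth solution on $[0,T]$ with $\|f_0\|_q\le2\eps_1$ and $H(F(t))\le H(F_0)$ for all $t$. We claim that, if $\eps_1$ is small in terms of $q$ and $\eps_0$, then
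\begin{equation}\label{e:stable}
\|f(t)\|_q\le\eps_0/2\qquad\text{on }[0,T].
\end{equation}
By continuity, it is enough to prove this under the assumption that $\|f(t)\|_q\le\eps_0$ on $[0,T]$.

For $t\le1$, \eqref{e:growth} gives $\|f(t)\|_q\le C_q\eps_1$. For $t\ge1$, Proposition \ref{p:gain} on the interval $[t-1,t]$ gives $\|\nabla f(t)\|_0\le C$. So $|f(t)|\ge\frac12\|f(t)\|_0$ on a ball of radius $c\|f(t)\|_0$ in the six-dimensional phase space. By \eqref{e:entropy},
\[
c\|f(t)\|_0^8\le\|f(t)\|_{L^2}^2\le H(F(t))\le H(F_0)\le C\eps_1 .
\]
Thus $\|f(t)\|_0\le C_q\eps_1^{1/8}$ for all $t\le T$. By \eqref{e:weights}, also $\|f(t)\|_q\le C_q\eps_1^{1/8}$. This proves \eqref{e:stable} for small $\eps_1$.

\smallskip
\noindent\textbf{Uniform regularity.} For the same solution and every $m\ge m_0$, Proposition \ref{p:decay} gives
\begin{equation}\label{e:allweights}
\|f(t)\|_m\le\max(\|f_0\|_m,C_m),\qquad\text{and}\qquad\|f(t)\|_m\le C_m(1+t^{-m/\gamma})\ \text{ if }\gamma>0 .
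\end{equation}
For $\tau\le1$ and $t\ge\tau$, Proposition \ref{p:gain} on $[t-\tau/2,t]$ then bounds every norm $\|\nabla^kf(t)\|_m$. Time derivatives are bounded by means of the equation and Lemmas \ref{l:far} and \ref{l:upper}. So \eqref{e:smooth} holds on $[\tau,T]$, with constants that do not depend on $T$. They do not depend on $f_0$ if $\gamma>0$, and they depend only on bounds for the norms $\|f_0\|_m$ if $\gamma\le0$.

\smallskip
\noindent\textbf{Smooth initial data.} Let $0\le F_0\in\cS$ with $\|f_0\|_q\le2\eps_1$. Proposition \ref{p:short} gives a smooth solution on some interval $[0,T_1]$. By \eqref{e:stable}, we can apply that proposition again at the final time, and keep doing so. The pieces join smoothly, because the equation determines the time derivatives, and the inequality $H(F(t))\le H(F_0)$ is preserved. By \eqref{e:smooth} with $\tau=\min(T_1,1)$, the lengths of the steps are bounded below. We obtain a global smooth solution that satisfies \eqref{e:stable}, \eqref{e:allweights} and \eqref{e:smooth}.

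\smallskip
\noindent\textbf{Rough initial data.} Let $f_0$ be as in either theorem. Let $\varrho_j\ge0$ be a mollifier in $(x,v)$ supported in the ball of radius $1/j$, and let $0\le\chi\le1$ be a smooth compactly supported function that equals $1$ near the origin. Put $F_0^j=\chi(v/j)\,(\varrho_j*F_0)$. Then $0\le F_0^j\in\cS$ and $F_0^j\to F_0$ in $L^1_{\mathrm{loc}}$. Moreover, for every $m$,
\[
\|F_0^j-M\|_m\le(1+1/j)^m\|f_0\|_m+\|\chi(v/j)(\varrho_j*M)-M\|_m ,
\]
and the last term tends to zero. For large $j$, the previous step gives global solutions $F^j$ that satisfy \eqref{e:stable} and \eqref{e:smooth} uniformly in $j$. If $\gamma\le0$, the first bound in \eqref{e:allweights} is uniform in $j$ as well.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty([\tau,1/\tau];\cS)$ for every $\tau\in(0,1)$. The limit $F\ge0$ solves \eqref{e:boltzmann} for $t>0$ and inherits all these bounds. Each $F^j$ satisfies \eqref{e:weak} with data $F_0^j$. By \eqref{e:weakbound} and dominated convergence in $(t,x)$, $F$ satisfies \eqref{e:weak} with data $F_0$.
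\end{proof}

\begin{proof}[Proof of Corollary \ref{c:soft}]
Let $p\ge\max(q,q_0)$ be an integer. Since $\|f_0\|_p^2\le\|f_0\|_0\|f_0\|_{2p}\le\eps_1N_{2p}$, Theorem \ref{t:soft} applies with the exponent $p$ once $\eps_1$ is small enough.
\end{proof}

\end{document}
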